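# Noncommutative Gelfand duality via quantum suplattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define a quantum topology to be a quantum suplattice of projections with two further closure properties. We prove that unital C\*-algebras are dual to compact Hausdorff quantum spaces, with compactness and separation tested on states. We also characterize the Akemann–Giles–Kummer spectra of unital C\*-algebras, taken at all matrix levels: they are exactly the compact, normal, T₁ quantum topologies on atomic von Neumann algebras. The associated point-free spectrum is fully faithful. Ordinary topological spaces and quantum cpos both form full subcategories of quantum spaces. Finally, we prove the conjecture of Jenča and Lindenhovius that the category of quantum suplattices is ∗-autonomous.

## 1. Introduction

Jenča and Lindenhovius [JL] introduced quantum suplattices as a step towards a notion of quantum topological space that reaches beyond C\*-algebras, for instance to Scott topologies. The basic test for such a notion is Gelfand duality: its compact Hausdorff spaces should be exactly the unital C\*-algebras.

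### Previous results

- Akemann [A1–A3] and Giles and Kummer [GK] attached to a unital C\*-algebra $A$ its open projections. This "topology" is compact and normal, and together with the ambient atomic von Neumann algebra it determines $A$. These results start from a given C\*-algebra. They do not say which families of projections arise.
- Mulvey's quantale $\operatorname{Max}A$ is a faithful, complete invariant. However, the functor $\operatorname{Max}$ has no adjoints [KPRR] and is not full, even on isomorphisms [KR].
- Ding and Ng [DN] recover $A$ up to Jordan isomorphism from its closed projections and their orthogonality, provided $A$ has no two-dimensional irreducible representation.
- Alfsen and Shultz [AS] characterize the state spaces of C\*-algebras, but by convex geometry and an orientation rather than by open sets.
- The preprint [Pat] proposes a duality with open sets closed under all finite meets. Open projections do not have that property, and we do not use that work.

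To my knowledge, no topological axioms were known that single out the open projections of C\*-algebras. We obtain such axioms by using the extra information in a quantum suplattice, namely a lattice at every matrix level.

### Definitions

All ∗-homomorphisms and representations are unital, and they are applied entrywise to matrices. Write $\mathbb M_{m,n}$ for the complex $m\times n$ matrices.

For a von Neumann algebra $M\subseteq B(H)$, let $\mathcal P_n(M)$ be the projection lattice of $M_n(M)$. We identify projections with their ranges. We write $p^\perp=1-p$, and $[x]$ for the range projection of a rectangular matrix $x$.

Projections $u,v$ are *at positive angle* if the spectrum of $u^\perp+v^\perp$ misses some interval $(0,\delta)$. This is equivalent to the sum of their ranges being closed. In particular it holds if they commute, or if their ranges add up to the whole space.

**Definition.** A *quantum topology* on $M$ is a sequence of sets $\tau_n\subseteq\mathcal P_n(M)$, $n\ge1$, such that:

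- **(O1)** $1\in\tau_1$, each $\tau_n$ is closed under arbitrary joins, and $[\alpha u]\in\tau_m$ for $u\in\tau_n$ and $\alpha\in\mathbb M_{m,n}$.
- **(O2)** If $u,v\in\tau_n$ are at positive angle, then $u\wedge v\in\tau_n$.
- **(O3)** If $h$ lies in the norm-closed convex cone $K_n$ generated by $\tau_n$, then $[h]\in\tau_n$.

We call $X=(M,\tau)$ a *quantum space*. Members of $\tau_n$ are *open* and their complements are *closed*. A *continuous map* $(N,\sigma)\to(M,\tau)$ is a normal ∗-homomorphism $M\to N$ taking open projections to open projections.

Quantum sets [K] correspond to the case where $M$ is a product of matrix algebras. There (O1) says that $\tau$ is a quantum subsuplattice of the quantum power set containing the top element (Section 7). Axiom (O2) is Akemann's intersection rule [A1]. Axiom (O3) quantizes the fact that $\{h>0\}$ is open when $h$ is lower semicontinuous.

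Each of the following conditions is imposed at every level $n$. The space $X$ is:

- *compact* if every family of open projections with join $1$ has a finite subfamily with join $1$;
- *T₁* if minimal projections are closed;
- *normal* if any two orthogonal closed projections lie under orthogonal open projections;
- *Hausdorff* if, for normal states $\varphi,\psi$ with orthogonal supports and $\varepsilon>0$, there are orthogonal open $u,v$ with $\varphi(u),\psi(v)>1-\varepsilon$;
- *state-compact* if the normal state space is compact in the coarsest topology making $\varphi\mapsto\varphi(u)$ lower semicontinuous for every open $u$.

The last topology is the analogue of the weak topology on probability measures.

For a unital C\*-algebra $A$, let $\mathcal O_n(A)$ be the lattice of closed right submodules of $A^n$. For $E\in\mathcal O_n(A)$ put $[E]=\bigvee_{x\in E}[x]\in\mathcal P_n(A^{**})$, and let $\tau^A_n$ be the set of these projections. Let $z$ be the join of the minimal projections of $A^{**}$, which is central. Put
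$$\operatorname{Sp}A=(A^{**},\tau^A),\qquad \operatorname{Sp}_{\rm at}A=(zA^{**},z\tau^A).$$

### Results

**Theorem A.** Let $M$ be atomic, that is, a product of algebras $B(H_i)$. A quantum space $(M,\tau)$ is compact, normal and T₁ if and only if it is isomorphic to $\operatorname{Sp}_{\rm at}A$ for a unital C\*-algebra $A$. This algebra is unique as a subalgebra of $M$.

On quantum sets, this correspondence is a dual equivalence with the category of unital C\*-algebras whose irreducible representations are all finite-dimensional.

**Theorem B.** The functor $\operatorname{Sp}$ is a dual equivalence between all unital C\*-algebras and the state-compact Hausdorff quantum spaces.

A *matrix suplattice* is a sequence of complete lattices $L_n$ with join-preserving maps $\alpha:L_n\to L_m$ for $\alpha\in\mathbb M_{m,n}$. We require that $1x=x$, that $\alpha(\beta x)=(\alpha\beta)x$, and that each set $\{\alpha:\alpha x\le y\}$ is a linear subspace. Morphisms preserve joins and the action.

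For example, $\mathcal O(A)$ is a matrix suplattice, with $\alpha$ sending $E$ to the closure of its image. Write $E\perp F$ if $x^*y=0$ for all $x\in E$ and $y\in F$.

**Theorem C.** The ∗-homomorphisms $A\to B$ correspond bijectively to the morphisms $\mathcal O(A)\to\mathcal O(B)$ that preserve top elements and orthogonality.

**Theorem D.**

1. The category $\mathbf{qSup}$ of [JL] is equivalent to the category of matrix suplattices.
2. $\mathbf{qSup}$ is ∗-autonomous, as conjectured in [JL, Conjecture 13.3].
3. Topological spaces and quantum cpos both embed fully faithfully into quantum spaces on quantum sets.

## 2. Constructing quantum topologies

We use four standard facts about a unital C\*-algebra $A$. We also apply them to $M_n(A)$, whose bidual is $M_n(A^{**})$ and whose closed right ideals correspond, by taking columns, to $\mathcal O_n(A)$.

- **(F1)** The map $E\mapsto[E]$ is injective and preserves joins. A projection lies in $\tau_1^A$ if and only if it is the supremum of an increasing net of positive contractions in $A$. This holds if and only if it is lower semicontinuous on the state space of $A$ [Ped, §§3.10–3.11].
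- **(F2)** Minimal projections of $A^{**}$ are closed [A1].
- **(F3)** If $k,k'$ are orthogonal closed projections, there is $a\in A$ with $k\le a\le1-k'$ [A2].
- **(F4)** The map $x\mapsto zx$ is isometric on the real span of the limits of bounded increasing nets in $A_{\rm sa}$ [Ped, 4.3.13–4.3.15].

**Lemma 2.1.** Consider a family of triples $(\pi,\rho,T)$, where $\pi$ is a normal representation of $M$, $\rho$ is any representation of $M$, and $T:H_\pi\to H_\rho$ is bounded. Let $\tau_n$ consist of the projections $p$ such that $1_n\otimes T$ maps $\pi(p)$ into $\rho(p)$ for every triple. Then $\tau$ is a quantum topology.

*Proof.* The axioms pass to intersections, so it suffices to consider one triple, with $\|T\|\le1$. We write $T$ for $1_n\otimes T$.

The map $\pi$ preserves joins and range projections, while $\rho(\bigvee p_i)\ge\bigvee\rho(p_i)$ and $\rho([x])\ge[\rho(x)]$. Since $T$ commutes with scalar matrices, (O1) follows.

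If $u,v$ are at positive angle, then $u\wedge v=\chi_{\{0\}}(u^\perp+v^\perp)$ is given by continuous functional calculus. Hence $\rho(u\wedge v)=\rho(u)\wedge\rho(v)$, which gives (O2).

For $p\in\tau_n$ we have $T\pi(p)T^*\le\rho(p)$. So for $h\in K_n$,
$$T\pi(h)T^*\le\rho(h)\le\|h\|\rho([h]).$$
Thus $T$ maps the range of $\pi(h)^{1/2}$ into $\rho([h])$, which gives (O3). ∎

For a positive functional $\omega$ on $M_n(A^{**})$, let $\bar\omega$ be the normal positive functional that agrees with $\omega$ on $M_n(A)$.

**Proposition 2.2.** $\operatorname{Sp}A$ and $\operatorname{Sp}_{\rm at}A$ are quantum spaces. Moreover,
$$p\in\tau_n^A\iff\bar\omega(p)\le\omega(p)\ \text{ for every state }\omega\text{ of }M_n(A^{**}).\tag{1}$$

*Proof.* If $a_i\nearrow p$ with $a_i\in M_n(A)$, then $\bar\omega(p)=\sup\omega(a_i)\le\omega(p)$.

Conversely, suppose the inequality holds. Let $\varphi_i\to\varphi$ in the state space of $M_n(A)$, and regard these states as normal states of the bidual. Every weak∗ cluster point $\omega$ in the state space of the bidual satisfies $\bar\omega=\varphi$. So $\varphi(p)\le\liminf\varphi_i(p)$, and (F1) gives (1).

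Every state of $M_n(A^{**})$ is a vector state in the amplification of a representation $\rho$ of $A^{**}$. By (1), $\tau^A$ therefore arises from Lemma 2.1, with $T=1$ and $\pi$ the normal extension of $\rho|_A$.

For $z\tau^A$, axiom (O1) is immediate. By (F4), multiplication by $z$ maps the closed cone generated by $\tau^A_n$ onto the closed cone generated by $z\tau_n^A$. This gives (O3).

For (O2), let $u,v\in\tau_n^A$ with $zu,zv$ at positive angle. The element $h=u^\perp+v^\perp$ is the limit of a decreasing net in $M_n(A)_+$. The function $f_\varepsilon(t)=t/(t+\varepsilon)$ is operator monotone, so the same holds for $f_\varepsilon(h)$.

The spectral gap of $zh$ makes $f_\varepsilon(zh)$ norm Cauchy as $\varepsilon\to0$. By (F4), $f_\varepsilon(h)$ is norm Cauchy too. So $\chi_{(0,\infty)}$ is continuous on the spectrum of $h$, and $u,v$ are at positive angle. Hence $zu\wedge zv=z(u\wedge v)\in z\tau_n^A$. ∎

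By (F4), the map $E\mapsto z[E]$ is also injective. We identify $A$ with $zA$ when convenient.

## 3. Continuous functions

Let $X=(M,\tau)$ be any quantum space. The usual definition of continuity, by open spectral projections, gives no evident reason for sums or products of continuous elements to be continuous. We use graphs instead, in the spirit of von Neumann's coordinatization theorem.

The graph $\{(\xi,a\xi)\}$ of $a\in M_{m,n}(M)$ is the projection
$$\Gamma(a)=\left[\binom1a\right]=\binom1a(1+a^*a)^{-1}\begin{pmatrix}1&a^*\end{pmatrix}.$$
It depends norm-continuously on $a$, and $a=\Gamma(a)_{21}\Gamma(a)_{11}^{-1}$. Define
$$C(X)=\{a\in M:\Gamma(a)\text{ is open and closed}\}.$$

**Proposition 3.1.**

(a) $C(X)$ is a unital C\*-subalgebra of $M$.

(b) $[a]$ is open for every rectangular matrix $a$ over $C(X)$.

(c) A self-adjoint $a\in M_n(M)$ lies in $M_n(C(X))$ if and only if $\chi_{(t,\infty)}(a)$ and $\chi_{(-\infty,t)}(a)$ are open for all real $t$.

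*Proof.* By (O1), identity matrices are open, and so are direct sums of open projections. Let $D$ be the set of rectangular matrices over $M$ with open graph. By (O1), $D$ contains the scalar matrices and is closed under direct sums.

If $a,b\in D$ are composable, then
$$U=\{(\xi,a\xi,\zeta)\},\qquad V=\{(\xi,\eta,b\eta)\}$$
are open. Their sum is the whole space, since
$$(\xi,\eta,\zeta)=(0,0,\zeta-b\eta)+(\xi,\eta,b\eta).$$
By (O2), $U\wedge V=\{(\xi,a\xi,ba\xi)\}$ is open. Deleting the middle coordinate, which (O1) permits, shows that $ba\in D$.

Since $a+b=\begin{pmatrix}1&1\end{pmatrix}(a\oplus b)\binom11$, the set $D$ is also closed under sums. Multiplying by scalar rows and columns now shows that a matrix is in $D$ exactly when all its entries are. By (O3), norm limits of open projections are open, so $D$ is norm closed.

The complement $\Gamma(a)^\perp=\{(-a^*\eta,\eta)\}$ is the image of $\Gamma(a^*)$ under an invertible scalar matrix. So $\Gamma(a)$ is closed exactly when $a^*\in D$. This proves (a). It also shows that a matrix has entries in $C(X)$ exactly when its graph is open and closed.

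Projecting $\Gamma(a)$ onto the second coordinate gives (b).

For (c), necessity follows from (b) applied to $(a-t)_+$ and $(t-a)_+$. Conversely, suppose the stated spectral projections are open. By (O2), $\chi_I(a)$ is open for every open interval $I$.

Let $G(t)$ be the projection of $\mathbb C^2$ onto $\mathbb C(1,t)$, so that $\Gamma(a)=G(a)$. Put $t_j=j/N^2$ and $I_j=(t_j-1/N,\,t_j+1/N)$ for $j\in\mathbb Z$. Each real number lies in $2N-1$ or $2N$ of these intervals, and $G$ is uniformly continuous. Hence
$$\frac1{2N}\sum_jG(t_j)\otimes\chi_{I_j}(a)\longrightarrow\Gamma(a)$$
in norm as $N\to\infty$.

Each sum has finitely many nonzero terms. Each term $G(t_j)\otimes\chi_{I_j}(a)$ is open by (O1). So $\Gamma(a)\in K_{2n}$, and $\Gamma(a)$ is open by (O3). As $a=a^*$, it is also closed. ∎

**Proposition 3.2.** We have $C(\operatorname{Sp}A)=A$ and $C(\operatorname{Sp}_{\rm at}A)=zA$. For every quantum space $X$, restriction to $A$ is a bijection from the continuous maps $X\to\operatorname{Sp}A$ to the ∗-homomorphisms $A\to C(X)$.

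*Proof.* The following argument applies to both spectra. If $a\in A$, then $\Gamma(a)$ is a projection in $M_2(A)$, so it is open and closed.

Conversely, suppose $\Gamma(a)$ and $\Gamma(a)^\perp$ correspond to $E,F\in\mathcal O_2(A)$. By injectivity of the correspondence, $E+F$ is dense in $A^2$. Multiplication by $\Gamma(a)$ fixes $E$ and kills $F$, so it maps $A^2$ into $A^2$. Thus $\Gamma(a)\in M_2(A)$, and $a=\Gamma(a)_{21}\Gamma(a)_{11}^{-1}\in A$.

A continuous map preserves graphs, so it sends $A$ into $C(X)$. Conversely, the normal extension of a ∗-homomorphism $A\to C(X)$ is continuous by Proposition 3.1(b) and (O1). ∎

## 4. Proof of Theorem A

**Spectra satisfy the conditions.** The space $\operatorname{Sp}_{\rm at}A$ is T₁ by (F2).

Suppose $\bigvee z[E_i]$ is the identity. Then $\sum E_i$ is dense in $A^n$, so it contains the columns of an invertible matrix. These columns lie in the sum of finitely many $E_i$, and that sum is all of $A^n$. This proves compactness.

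Let $k,k'$ be closed in $\operatorname{Sp}A$, with $zk\perp zk'$. By (F4), $\|k+k'\|\le1$, so $k\perp k'$. Take $a$ as in (F3). The open projections $z\chi_{(1/2,\infty)}(a)$ and $z\chi_{(-\infty,1/2)}(a)$ separate $zk$ and $zk'$. This proves normality.

**Spaces satisfying the conditions are spectra.** Let $X=(M,\tau)$ be atomic, compact, normal and T₁. Put $A=C(X)$, and let $\theta:A^{**}\to M$ be the normal extension of the inclusion.

We first run Urysohn's argument. Let $k\le u$ in $\mathcal P_n(M)$, with $k$ closed and $u$ open. By normality, choose inductively open $v_r$ and closed $l_r$, for dyadic $r\in(0,1)$, such that
$$k\le v_r\le l_r\le v_s\le l_s\le u\qquad(r<s).$$
There is a self-adjoint $b\in M_n(M)$ with $0\le b\le1$ and
$$\chi_{(-\infty,t)}(b)=\bigvee_{r<t}v_r\qquad(t\le1).$$
These projections are open. For $0\le t<1$, the projection $\chi_{(-\infty,t]}(b)=\bigwedge_{r>t}l_r$ is closed. By Proposition 3.1(c), $a=1-b$ lies in $M_n(A)$. Moreover $[a]=\bigvee_rv_r$, so $k\le[a]\le u$.

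Every open $u$ is a join of minimal projections, and these are closed. So $u$ is a join of range projections of elements of $M_n(A)$. Together with Proposition 3.1(b), this gives
$$\theta(\tau^A_n)=\tau_n\quad\text{for all }n.\tag{2}$$

In particular, the range of $\theta$ contains all minimal projections of $M$, so $\theta$ is onto. Write $\ker\theta=(1-c)A^{**}$ with $c$ a central projection. Since $cA^{**}\cong M$ is atomic, $c\le z$.

Suppose $c\ne z$. Then $\theta(e)=0$ for some minimal projection $e\in A^{**}$. By (F2), $1-e=[E]$ for a proper closed right ideal $E$. Computed in $M$, the open projections $[x]$ with $x\in E$ therefore have join $1$.

By compactness, some finite sum $h=\sum x_ix_i^*\in E$ satisfies $[h]=1$ in $M$. The open projections $\chi_{(1/j,\infty)}(h)$ increase to $1$, so by compactness one of them equals $1$. Then $h$ is invertible in $M$, hence in $A$. This contradicts $E\ne A$.

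So $c=z$, and by (2), $\theta$ induces an isomorphism between $X$ and $\operatorname{Sp}_{\rm at}A$. Uniqueness of $A$ follows from Proposition 3.2.

**Quantum sets.** The algebra $zA^{**}$ is the product of the algebras $B(H_\pi)$ over the classes of irreducible representations $\pi$. So it corresponds to a quantum set exactly when all these representations are finite-dimensional.

Let $f:A\to B$ be a ∗-homomorphism between two such algebras. Each irreducible representation of $B$, composed with $f$, is a finite direct sum of irreducible representations of $A$. So the normal extension $A^{**}\to z_BB^{**}$ factors through $z_AA^{**}$. By Proposition 3.2, it defines a continuous map $\operatorname{Sp}_{\rm at}B\to\operatorname{Sp}_{\rm at}A$.

Conversely, every continuous map between these spaces preserves graphs. By Proposition 3.2 it sends $A$ into $B$, and by normality it is determined by this restriction. ∎

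## 5. Proof of Theorem B

By Proposition 3.2, $\operatorname{Sp}$ is fully faithful. It remains to identify its essential image. The proof is modelled on Manes's description of compact Hausdorff spaces by ultrafilter convergence, with non-normal states in the role of ultrafilters.

For positive functionals on $M_n(M)$, write $\psi\preceq\omega$ if $\psi(u)\le\omega(u)$ for all $u\in\tau_n$.

A net of normal states $\varphi_i$ converges to $\varphi$ exactly when $\varphi(u)\le\liminf\varphi_i(u)$ for all open $u$. The normal states are weak∗ dense in the weak∗ compact space of all states. So state-compactness is equivalent to the following condition:
$$\text{for every }n\text{ and every state }\omega\text{ of }M_n(M),\text{ there is a normal state }\varphi\preceq\omega.\tag{3}$$

**Spectra satisfy the conditions.** By (1), $\operatorname{Sp}A$ satisfies (3) with $\varphi=\bar\omega$.

If $\varphi,\psi$ have orthogonal supports, then $\|\varphi-\psi\|=2$ on $M_n(A)$. So some self-adjoint contraction $a\in M_n(A)$ has $\varphi(a)>1-\varepsilon$ and $\psi(-a)>1-\varepsilon$. The projections $[a_+]$ and $[a_-]$ verify the Hausdorff condition.

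**The converse.** Let $(M,\tau)$ be state-compact and Hausdorff.

*Step 1. For each $p\in\mathcal P_n(M)$ there are nets of open projections $u_i\perp v_i$ with $u_i\to p$ and $v_i\to p^\perp$ σ-strongly.*

Fix a normal state $\eta$ and $\varepsilon>0$, and write $\|x\|_\eta=\eta(x^*x)^{1/2}$. Apply the Hausdorff condition to the normalizations of $\eta(p\,\cdot\,p)$ and $\eta(p^\perp\cdot\,p^\perp)$. This gives open $u\perp v$ with
$$\|u^\perp p\|_\eta\le\varepsilon,\qquad\|v^\perp p^\perp\|_\eta\le\varepsilon.$$
If one of the two functionals vanishes, take $\{u,v\}=\{0,1\}$ instead.

Since $u-p=up^\perp-u^\perp p$ and $u\le v^\perp$, we get $\|u-p\|_\eta\le2\varepsilon$. Likewise $\|v-p^\perp\|_\eta\le2\varepsilon$. Finitely many normal states can be treated at once by averaging them. This proves the claim.

*Step 2. Limits are unique.*

Let $\omega$ be positive, and let $\psi,\varphi\preceq\omega$ be normal and positive, with $\varphi(1)=\omega(1)$. With the nets of Step 1,
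$$\psi(u_i)\le\omega(u_i)\le\omega(1)-\omega(v_i)\le\varphi(1)-\varphi(v_i).$$
In the limit, $\psi(p)\le\varphi(p)$. As $p$ was arbitrary, $\psi\le\varphi$.

Together with (3), this shows that each positive $\omega$ has a unique normal positive $P_n\omega\preceq\omega$ with $(P_n\omega)(1)=\omega(1)$. It also shows that
$$\psi\text{ normal and }\psi\preceq\omega\quad\Longrightarrow\quad\psi\le P_n\omega.\tag{4}$$
By uniqueness, $P_n$ is additive, positively homogeneous, and fixes normal functionals. So it extends to a bounded positive linear projection of $M_n(M)^*$ onto $M_n(M)_*$.

Write $P=P_1$, and let $\Lambda=P^*:M\to M^{**}$. This map is unital and positive. If $\iota:M\to M^{**}$ is the canonical embedding, then $\Lambda(u)\le\iota(u)$ for $u\in\tau_1$.

*Step 3. $\Lambda$ is completely positive.*

Let $e\in\mathbb M_{n,n}$ be a rank-one projection, and let $\omega$ be positive on $M_n(M)$. By (O1), $e\otimes u$ is open for each $u\in\tau_1$. Hence
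$$(P_n\omega)(e\otimes\cdot)\preceq\omega(e\otimes\cdot).$$
These two functionals agree at $1$, because $e\otimes1$ and its complement are both open. By uniqueness,
$$(P_n\omega)(e\otimes\cdot)=P\big(\omega(e\otimes\cdot)\big).$$
The projections $e$ span $\mathbb M_{n,n}$, so $P_n$ is $P$ applied entrywise. Thus $\mathrm{id}\otimes\Lambda=P_n^*$, which is positive.

*Step 4. $\Lambda$ is a ∗-homomorphism.*

The Schwarz inequality gives $\omega(\Lambda(x)^*\Lambda(x))\le(P\omega)(x^*x)$ for positive $\omega\in M^*$. So $\Lambda$ is σ-strongly continuous.

If $u\perp v$ are in $\tau_1$, then $0\le\Lambda(u)\le\iota(u)$ and $0\le\Lambda(v)\le\iota(v)$. Hence $\Lambda(u)\Lambda(v)=0$. By Step 1, $\Lambda(p)\Lambda(p^\perp)=0$ for every projection $p\in M$, that is, $\Lambda(p)^2=\Lambda(p)$.

So every projection lies in the multiplicative domain of the unital completely positive map $\Lambda$. Projections span a norm-dense subspace of $M$, so $\Lambda$ is multiplicative.

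*Step 5. $\ker P$ is weak∗ closed.*

The map $P$ commutes with taking adjoints. By the Krein–Šmulian theorem, it therefore suffices to consider a bounded net of hermitian functionals $\mu_i\in\ker P$ converging weak∗ to some $\mu$.

Take Jordan decompositions $\mu_i=\omega_i-\omega_i'$, and put $\varphi_i=P\omega_i=P\omega_i'$. After passing to a subnet, $\omega_i\to\omega$, $\omega_i'\to\omega'$ and $\varphi_i\to\eta$ weak∗ in $M^*$.

Then $\eta\preceq\omega$ and $\eta\preceq\omega'$, and all three functionals agree at $1$. Since $P\eta\preceq\eta$, uniqueness gives $P\omega=P\eta=P\omega'$. Thus $P\mu=0$.

*Step 6. $M$ is the bidual of a C\*-algebra.*

By Step 4,
$$A=\{a\in M:\Lambda(a)=\iota(a)\}$$
is a unital C\*-subalgebra of $M$. It is the preannihilator of $(1-P)M^*=\ker P$. By Step 5, its annihilator is therefore $\ker P$.

Since $M^*=M_*\oplus\ker P$, the restriction map $M_*\to A^*$ is bijective. Its adjoint is the normal extension $A^{**}\to M$ of the inclusion, which is consequently a ∗-isomorphism. Identify $M$ with $A^{**}$. Then $P\omega=\bar\omega$, and by Step 3, $P_n\omega=\bar\omega$ at every level.

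*Step 7. $\tau=\tau^A$.*

Since $\bar\omega\preceq\omega$, criterion (1) gives $\tau_n\subseteq\tau_n^A$.

For the other inclusion, let $a\in M_n(A)_+$. Let $\omega'-\omega$ be a hermitian functional that is nonnegative on $K_n$, with $\omega,\omega'$ positive. Then $\bar\omega\preceq\omega\preceq\omega'$, so $\bar\omega\le\overline{\omega'}$ by (4). Hence $\omega(a)\le\omega'(a)$.

By the Hahn–Banach theorem, $a\in K_n$. So $[a]\in\tau_n$ by (O3). Every element of $\tau_n^A$ is a join of such projections, so $\tau_n^A\subseteq\tau_n$. ∎

By Proposition 3.2, every quantum space $X$ now has a Stone–Čech compactification, namely $X\to\operatorname{Sp}C(X)$. By unitization, arbitrary C\*-algebras are dual to pointed state-compact Hausdorff quantum spaces.

## 6. Proof of Theorem C

A ∗-homomorphism $f:A\to B$ induces the map $\mathcal O(f)(E)=\overline{\operatorname{span}}\,f(E)B$. This map preserves joins, the matrix action, top elements and orthogonality.

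For $a\in M_{m,n}(A)$ put
$$G(a)=\{(x,ax):x\in A^n\},\qquad G'(a)=\{(-a^*y,y):y\in A^m\}.$$
These submodules are orthogonal, and their sum is $A^{n+m}$. Since $\mathcal O(f)G(a)=G(f(a))$, the assignment $f\mapsto\mathcal O(f)$ is injective.

Now let $\Phi:\mathcal O(A)\to\mathcal O(B)$ be a morphism preserving top elements and orthogonality. The submodules $\Phi G(a)$ and $\Phi G'(a)$ are orthogonal with dense sum. An orthogonal sum of closed submodules is closed. So they are the ranges of $e$ and $1-e$ for a projection $e\in M_{n+m}(B)$.

Let $\pi_1,\pi_2$ be the two coordinate projections. Since $\pi_1G(a)=A^n$, the matrix $\pi_1e$ has dense range. Its range then contains the columns of an invertible matrix, so $\pi_1e$ is right invertible.

Likewise $\pi_2(1-e)$ is right invertible, so $(1-e)_{22}$ is invertible. Hence the range of $e$ contains no nonzero vector $(0,y)$. It is therefore the graph of a module map $B^n\to B^m$. Thus
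$$\Phi G(a)=G(f(a))$$
for a unique $f(a)\in M_{m,n}(B)$. Taking orthogonal complements gives $\Phi G'(a)=G'(f(a))$.

The submodule $G'(a)$ is the image of $G(a^*)$ under a fixed invertible scalar matrix. Hence $f(a^*)=f(a)^*$.

For a scalar matrix $\alpha$ we have $(1\oplus\alpha)G(a)=G(\alpha a)$, so $f(\alpha a)=\alpha f(a)$. Taking adjoints gives $f(\alpha a\beta)=\alpha f(a)\beta$. Therefore $f$ acts entrywise and is linear. Also $f(1)=1$, since $G(1)=\binom11A$.

For $a,b\in A$ there is an inclusion
$$G\binom{a}{ba}=\{(x,ax,bax)\}\subseteq\{(x,y,by)\}=G\begin{pmatrix}0&b\end{pmatrix}.$$
Applying $\Phi$ gives $f(ba)=f(b)f(a)$. So $f$ is a ∗-homomorphism.

Finally, every $E\in\mathcal O_n(A)$ is the join of the submodules $\overline{xA}=\overline{\pi_2G(x)}$ with $x\in E$. Hence $\Phi=\mathcal O(f)$. ∎

Combining Theorems A and C gives a point-free duality. Take as morphisms, in the opposite direction, the maps of topologies that preserve joins, the matrix action, top elements and orthogonality. Then the compact, normal, T₁ atomic quantum spaces are dual to all unital C\*-algebras.

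## 7. Proof of Theorem D

### A dictionary

For a quantum set $\mathcal X$, let $\mathcal X_n$ be the set of functions into $\mathcal X$ from the quantum set with single atom $\mathbb C^n$. By Kornell's duality [K], these are the normal representations of $\ell^\infty(\mathcal X)$ on $\mathbb C^n$. The space $I(x,y)=y^\dagger\circ x$ consists of the intertwiners from $x$ to $y$.

Every such representation is a finite direct sum of atoms. Decomposing matrices into blocks therefore gives the following descriptions.

- A relation $R:\mathcal X\to\mathcal Y$ is a family of subspaces $R(x,y)=y^\dagger\circ R\circ x\subseteq\mathbb M_{m,n}$, for $x\in\mathcal X_n$ and $y\in\mathcal Y_m$, that is stable under composition with intertwiners.
- A function $F:\mathcal X\to\mathcal Y$ is a sequence of maps $\mathcal X_n\to\mathcal Y_n$ with $I(x,y)\subseteq I(Fx,Fy)$.
- An order is a relation with $R(y,w)R(x,y)\subseteq R(x,w)$ and $R(x,y)\cap R(y,x)^*=I(x,y)$. Each $\mathcal X_n$ is then a poset, with $x\le y$ if and only if $1\in R(x,y)$.
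- For orders $R$ and $S$, a monotone function is a sequence of maps with $R(x,y)\subseteq S(Fx,Fy)$. Such maps automatically preserve intertwiners. A Galois connection is a pair of functions with $S(Fx,y)=R(x,Gy)$.
- A projection $p\in\mathcal P_n(\ell^\infty(\mathcal X))$ is a family of subspaces $p(x)\subseteq\mathbb C^n\otimes\mathbb C^k$, for $x\in\mathcal X_k$, with $(1\otimes v)p(x)\subseteq p(y)$ for all $v\in I(x,y)$.

We use three results of [JL] about a quantum poset $(\mathcal X,R)$.

1. Composition with the relation $\ni$ identifies monotone functions into $\mathrm{qDwn}(\mathcal X)$ with monotone relations into $\mathcal X$. The canonical embedding corresponds to $R^\dagger$ (Theorem 4.4).
2. The opposite order on $\mathrm{qDwn}(\mathcal X)$ is the largest relation $T$ with ${\ni}\circ T\le{\ni}$ (Lemma 8.2).
3. Homomorphisms of quantum suplattices are the monotone functions that have an upper Galois adjoint (Theorem 8.4).

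Taking daggers in the first result, an element of $\mathrm{qDwn}(\mathcal X)_n$ is a family of subspaces $W(x)\subseteq\mathbb M_{n,k}$, for $x\in\mathcal X_k$, with $W(y)R(x,y)\subseteq W(x)$. The canonical embedding is $y\mapsto R(-,y)$. By the second result, the order assigns to $(W,W')$ the space $\{\alpha:\alpha W(x)\subseteq W'(x)\text{ for all }x\}$.

For trivial orders, this identifies $\mathcal P(\ell^\infty(\mathcal X))$ with the quantum power set $\mathrm{qPow}(\mathcal X^*)=[\mathcal X,\mathbf 2]$.

By definition, $\mathcal X$ is a quantum suplattice if the canonical embedding has a lower adjoint. This means that there are maps $s:\mathrm{qDwn}(\mathcal X)_n\to\mathcal X_n$ with
$$R(sW,y)=\{\alpha:\alpha W(x)\subseteq R(x,y)\text{ for all }x\}.\tag{5}$$
Any maps satisfying (5) are monotone, because (5) implies $W\subseteq R(-,sW)$.

### Part 1

The argument follows Stubbe's identification of cocomplete quantaloid-enriched categories with modules [S].

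Let $\mathcal X$ be a quantum suplattice. Apply (5) to $W=\beta R(-,x)$ and to $W=\sum_iR(-,x_i)$. This gives elements $\beta x$ and $\bigvee x_i$, uniquely determined by
$$R(\beta x,y)=\{\alpha:\alpha\beta\in R(x,y)\},\qquad R\Big(\bigvee x_i,y\Big)=\bigcap_iR(x_i,y).$$
These formulas show that $\bigvee x_i$ is the join, that the action is associative and unital, and that it preserves joins. They also give
$$R(x,y)=\{\beta:\beta x\le y\}.\tag{6}$$
So $(\mathcal X_n)$ is a matrix suplattice.

Conversely, let $L$ be a matrix suplattice. Define $R$ by (6), and put $I(x,y)=R(x,y)\cap R(y,x)^*$. The spaces $I(x,y)$ are closed under products and adjoints, so they form a ∗-category.

This category has direct sums, namely $x\oplus y=j_1x\vee j_2y$, where $j_1,j_2$ are the coordinate inclusions. Moreover, if $v$ is an isometry with $vv^*\in I(x,x)$, then $v\in I(v^*x,x)$. Hence every $x$ is an orthogonal direct sum of *simple* elements, meaning those $y$ with $I(y,y)=\mathbb C1$. Between two simple elements, $I$ is either zero or spanned by a unitary.

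Choose one simple element from each unitary class, and let $\mathcal X$ have one atom of the corresponding dimension for each. Decomposing $x\in L_n$ into these elements defines a representation $\hat x\in\mathcal X_n$. Comparing blocks gives $I(\hat x,\hat y)=I(x,y)$.

The map $x\mapsto\hat x$ is injective, since $1\in I(x,y)$ forces $x=y$. It is surjective, by direct sums and the action of unitaries. So $R$ is an order on $\mathcal X$. The element
$$sW=\bigvee\{\beta x:\ x\text{ in }L,\ \beta\in W(x)\}$$
satisfies (5). Thus $L$ comes from a quantum suplattice.

Finally, by (6), a Galois connection is a pair with
$$\alpha Fx\le y\iff\alpha x\le Gy.$$
Taking $\alpha=1$ shows that $F$ preserves joins. The general case then gives $\alpha Fx=F\alpha x$.

Conversely, suppose $F$ preserves joins and the action. Its levelwise upper adjoints $G$ satisfy the displayed equivalence. The map $F$ is monotone by (6). So is $G$, since $\alpha y\le y'$ implies $\alpha FGy\le y'$ and hence $\alpha Gy\le Gy'$. Thus the morphisms agree. ∎

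### Part 2

Let $\mathcal Q$ be the category whose objects are the positive integers, with $\mathcal Q(n,m)$ the lattice of subspaces of $\mathbb M_{m,n}$. It is enriched over $\mathbf{Sup}$, and it is symmetric monoidal under the Kronecker product. The formula $Vx=\bigvee_{\alpha\in V}\alpha x$ identifies matrix suplattices with enriched functors $\mathcal Q\to\mathbf{Sup}$.

Day convolution [Day] makes this functor category symmetric monoidal closed, with
$$(K\otimes L)_k=\int^{m,n}\mathcal Q(mn,k)\otimes K_m\otimes L_n.$$

Define $L^\circ_n=\mathbf{Sup}(L_n,2)$, with action $(\alpha f)(x)=f(\alpha^{\mathsf T}x)$. This is again a matrix suplattice. Every suplattice is canonically isomorphic to its double dual, so $L\cong L^{\circ\circ}$ naturally. Hence $(-)^\circ$ is a contravariant equivalence.

Identifying bilinear forms with matrices gives $\mathcal Q(mn,1)\cong\mathcal Q(m,n)$. Under this identification, precomposition with $\alpha\otimes\beta$ becomes $\gamma\mapsto\beta^{\mathsf T}\gamma\alpha$. By the co-Yoneda lemma, $(K\otimes L)_1$ is therefore the quotient of $\coprod_nK_n\otimes L_n$ by the relations $\beta^{\mathsf T}x\otimes y=x\otimes\beta y$. Consequently
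$$\operatorname{Hom}(K,L^\circ)\cong\mathbf{Sup}\big((K\otimes L)_1,2\big)$$
naturally in $K$ and $L$. Associativity of $\otimes$ now gives a natural bijection
$$\operatorname{Hom}(K\otimes L,N^\circ)\cong\operatorname{Hom}\big(K,(L\otimes N)^\circ\big).$$
This is the defining property of a ∗-autonomous category [B]. ∎

### Part 3

Let $Y$ be a topological space. Apply Lemma 2.1 to $\ell^\infty(Y)$ with the triples $(\mathrm{ev}_y,\lim_{\mathcal U},1)$, one for each ultrafilter $\mathcal U$ converging to a point $y$. The open projections are then the lower semicontinuous projection-valued functions, and $\tau_1$ is the given topology.

Normal ∗-homomorphisms between algebras $\ell^\infty(Y)$ correspond to maps of sets. Continuous maps preserve lower semicontinuity, and preserving $\tau_1$ is ordinary continuity. So this embedding is fully faithful.

In our dictionary, a quantum cpo [KLM] is a quantum poset in which every increasing sequence $(x_j)$ in any $\mathcal X_k$ has a limit $x_\infty$. This means that
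$$R(x_\infty,y)=\bigcap_jR(x_j,y)\quad\text{for all }y.$$
The morphisms are the monotone functions that preserve these limits.

Call $p$ *Scott open* if
$$(1\otimes\alpha)p(x)\subseteq p(y)\ \text{ for all }\alpha\in R(x,y),\qquad\text{and}\qquad p(x_\infty)=\bigcup_jp(x_j)$$
for all increasing sequences. The first condition makes $p(x_j)$ increasing, hence eventually constant.

So the Scott open projections arise from Lemma 2.1, with the triples $(x,y,\alpha)$ and $(x_\infty,\lim_{\mathcal U}x_j,1)$, where $\mathcal U$ is a free ultrafilter on $\mathbb N$. They therefore form a quantum topology. A function $F$ pulls $p$ back to $x\mapsto p(Fx)$, so morphisms of quantum cpos are continuous.

Conversely, let $F:(\mathcal X,R)\to(\mathcal Y,S)$ be continuous. Pair $\mathbb M_{n,k}$ with $\mathbb C^n\otimes\mathbb C^k$ by $\langle\beta,\xi\otimes\eta\rangle=\xi^{\mathsf T}\beta\eta$. Then $\langle\beta,(1\otimes\alpha)\zeta\rangle=\langle\beta\alpha,\zeta\rangle$.

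For $y\in\mathcal Y_n$, let $p_y(w)$ be the annihilator of $S(w,y)$. Transitivity of $S$ and the definition of limits show that $p_y$ is Scott open.

Let $\alpha\in R(x,x')$, and put $y=Fx'$. Continuity gives $(1\otimes\alpha)p_y(Fx)\subseteq p_y(y)$. Pairing with $1\in S(y,y)$ shows that $\alpha$ annihilates $p_y(Fx)$. So $\alpha\in S(Fx,Fx')$, and $F$ is monotone.

Continuity also gives $p_y(Fx_\infty)=\bigcup_jp_y(Fx_j)$ for every $y$. Taking annihilators shows that $F$ preserves limits. ∎

## 8. On the hypotheses

**Axiom (O3) cannot be dropped from Theorem A.** On $\ell^\infty(\mathbb N\cup\{\infty\})$, call $p$ open if $p(j)\ge p(\infty)$ for all large $j$. This family satisfies (O1) and is closed under all finite meets. It is compact and T₁.

It is also normal. Given orthogonal closed projections, replace their values at all sufficiently large $j$ by their values at $\infty$. The results are orthogonal open projections above them.

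However, take $a(j)=1/j$ and $a(\infty)=0$. The graph of $a$ is not open, although its spectral projections for open half-lines are. By Proposition 3.1(c), the family violates (O3), so it is not the spectrum of a C\*-algebra.

**An open question.** Theorem A uses finite subcovers together with normality. Theorem B uses the Hausdorff condition together with state-compactness. I have not determined whether the Hausdorff condition can replace normality in Theorem A.
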